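\documentclass[11pt]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Theorem \ref{main}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\vchi}{\vec{\chi}}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\id}{id}

\title{A Short Computation of the BNSR-Invariants\\ of Surface Houghton Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Torgerson and West determined the BNSR-invariants of the pure surface Houghton groups $P\cH_n$ by showing that the Stein--Farley complex is CAT(0) and then following Zaremsky's nerve argument for the Houghton groups. We give a short proof of their theorem, for all characters, which uses neither CAT(0) geometry nor nerves. The positive half comes from sliding a disk into a slice of the complex. The negative half comes from an explicit box in the complex, which has an explicit left inverse with values in Euclidean space.
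\end{abstract}

\section{Introduction}

A group $G$ of type $F_k$ comes with a chain $\Sigma^0(G)\supseteq\dots\supseteq\Sigma^k(G)$ of subsets of its character sphere, due to Bieri, Neumann, Strebel and Renz \cite{BNS,BR,Renz}. From these BNSR-invariants, or $\Sigma$-invariants, one can read off finiteness properties of the subgroups lying above $[G,G]$. Complete computations tend to rest on a close study of the geometry of some complex. We show that for the surface Houghton groups very little geometry is needed.

Houghton's group $H_n$ consists of the permutations of $n$ discrete rays which translate each ray far enough out \cite{Houghton}. By a theorem of Brown, it is of type $F_{n-1}$ and not of type $FP_n$ \cite{Brown}. Aramayona, Bux, Kim and Leininger replaced the rays by chains of handles to obtain the surface Houghton group $\cH_n$, and proved that it has the same finiteness properties \cite{ABKL}. Its end-preserving subgroup $P\cH_n$ has finite index and abelianization $\Z^{n-1}$.

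The $\Sigma$-invariants of $H_n$ were found by Zaremsky \cite{Zar17,Zar20}, and those of $P\cH_n$ by Torgerson and West \cite{TW}. Let $\chi_i$ measure the outward shift in the $i$th end. Each character of $P\cH_n$ is uniquely of the form $\chi=\sum a_i\chi_i$ with $\max a_i=0$, and $m(\chi)$ denotes the number of non-zero $a_i$. In Section 4 we reprove the main theorem of \cite{TW}.

\begin{mainthm}[Torgerson--West]
For every $n\geq 2$ and every non-zero character $\chi$ of $P\cH_n$, the class $[\chi]$ lies in $\Sigma^{m(\chi)-1}(P\cH_n)$ and not in $\Sigma^{m(\chi)}(P\cH_n)$.
\end{mainthm}

The proof in \cite{TW}, the only earlier one known to us, takes place in a cocompact part of the Stein--Farley cube complex $X$. For inclusion, it analyzes the ascending links of a two-variable Morse function. For exclusion, it shows that $X$ is CAT(0), deduces that certain subcomplexes called blankets are contractible, and uses them to cover a superlevel set of $\chi$. It then bounds the connectivity of all intersections in this cover, applies a strong nerve lemma, and finds a cycle in the nerve.

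We first observe that the superlevel sets of $\chi$ in all of $X$ have the same low-dimensional homotopy as those in the cocompact part. In $X$ itself there is room for direct arguments. For inclusion, we slide a disk along the ends that $\chi$ ignores, until the ordinary Morse lemma applies. For exclusion, with $m=m(\chi)$, we write down maps
\[
[-r,r]^m\xrightarrow{\ \gamma\ }X\xrightarrow{\ F\ }\R^m
\]
whose composition is the inclusion. Any filling of the boundary of this box must meet $F^{-1}(0)$, where $\chi$ is far lower than on the boundary. The two halves are independent of each other.

We use no result proved in \cite{TW,Zar17,Zar20}. As in \cite{TW}, our input is the abelianization of $P\cH_n$ and the properties of $X$ with which \cite{ABKL} proves type $F_{n-1}$ (Theorem \ref{input}). Several ideas are nevertheless borrowed. The height functions $h_i$, the reduction to pure representatives, and the uniqueness of ascending edges behind Corollary \ref{slide} appear in \cite{TW}. The truncation argument of Lemma \ref{truncate} is applied to blankets in \cite{Zar20,TW}. The corners of our box are a version of the $2^m$ vertices which produce the cycle in the nerve in those papers, and the signs in $F$ distinguish their blankets. The box is also modelled on the essential spheres familiar from products of trees; compare \cite{Bux}.

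Section 2 contains the definitions and the quoted results, and Section 3 sets up coordinates on $X$. In Section 5 we note that the argument recovers Zaremsky's theorem as well. That theorem was recently applied to subgroups of $H_n$ in \cite{CKM}, and the $\Sigma$-invariants of an analogous family built from graphs are treated in \cite{HKUW}.

\section{Definitions}

Fix $n\geq 2$. We write $[n]=\{1,\dots,n\}$ and $\N=\{0,1,2,\dots\}$. The standard basis of $\R^n$ is $e_1,\dots,e_n$, and $e_J=\sum_{j\in J}e_j$ for $J\subseteq[n]$. Floors and ceilings of vectors are taken coordinatewise. A space is $(-1)$-connected if it is non-empty.

\subsection{The (Pure) Surface Houghton Group}

Start with a sphere $\cO$ with $n$ boundary components. To the $i$th one attach an infinite chain of \textbf{pieces} $B_i^1,B_i^2,\dots$. Each piece is a copy of a fixed two-holed torus $T$, and consecutive pieces are glued by one fixed map. Call the resulting surface $\Sigma_n$. Being copies of $T$, any two pieces are canonically identified. Fix a non-separating simple closed curve in the interior of $T$, and let $\beta_i^j$ be the isotopy class of its copy in $B_i^j$. These classes are pairwise distinct.

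The \textbf{suited} subsurfaces of $\Sigma_n$ are
\[
Z(z)=\cO\cup\bigcup_{i\in[n]}\ \bigcup_{1\leq j\leq z_i}B_i^j,\qquad z\in\N^n.
\]
A mapping class of $\Sigma_n$ is \textbf{rigid away from} $Z(z)$ if it has a representative which takes $Z(z)$ to a suited subsurface, and takes each remaining piece to a piece by the canonical identification. It is then rigid away from every larger suited subsurface too.

\begin{definition}
The \textbf{surface Houghton group} $\cH_n$ consists of the orientation-preserving mapping classes of $\Sigma_n$ that are rigid away from some suited subsurface. Those which fix every end form the \textbf{pure surface Houghton group} $P\cH_n$.
\end{definition}

\subsection{The Contractible Cube Complex}

The vertices of the \textbf{Stein--Farley complex} $X$ are the classes $[z,\varphi]$ of pairs in $\N^n\times\cH_n$, where $[z,\varphi]=[w,\psi]$ if $\psi^{-1}\varphi$ is rigid away from $Z(z)$ and takes it to $Z(w)$. For each pair $(z,\varphi)$ and each $J\subseteq[n]$, the vertices $[z+e_K,\varphi]$ with $K\subseteq J$ span a cube, whose \textbf{bottom} is $[z,\varphi]$ and whose \textbf{top} is $[z+e_J,\varphi]$. A cube is determined by its vertices.

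The group $\cH_n$ acts by $g[z,\varphi]=[z,g\varphi]$. It preserves the function $f([z,\varphi])=z_1+\dots+z_n$, which is the genus of $Z(z)$. Let $X^{f\leq k}$ be the subcomplex spanned by the vertices with $f\leq k$. The \textbf{descending link} $\lk^\downarrow(v)$ of a vertex $v$ has one $(d-1)$-simplex for each $d$-cube with top $v$.

\begin{theorem}[{\cite[Sections 4 and 5]{ABKL}}]\label{input}
The complex $X$ has the following properties.
\begin{enumerate}[(a)]
\item It is contractible.
\item Cube stabilizers in $\cH_n$ are of type $F_\infty$, and $\cH_n$ acts cocompactly on $X^{f\leq k}$ for all $k\geq1$.
\item There is an integer $q\geq 1$ such that $\lk^\downarrow(v)$ is weakly Cohen--Macaulay of dimension $n-1$ whenever $f(v)\geq q$. That is, $\lk^\downarrow(v)$ is $(n-2)$-connected, and the link in it of any simplex with $p$ vertices is $(n-2-p)$-connected.
\end{enumerate}
\end{theorem}

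For (c), the descending link is shown in \cite[Section 5]{ABKL} to be a complete join over the piece complex of a suited subsurface. The piece complex is shown there to be weakly Cohen--Macaulay in large genus, and complete joins inherit this property by \cite[Proposition 3.5]{HW}. We fix $q$ for the rest of the paper. Part (b) passes to the finite index subgroup $P\cH_n$.

Every permutation of the ends is induced by some $\sigma\in\cH_n$ that is rigid away from $\cO$. Replacing $(z,\varphi)$ by $(z',\varphi\sigma^{-1})$, where $Z(z')=\sigma(Z(z))$, does not change the vertex. Hence every cube can be written with a pure mapping class, and \emph{from now on all mapping classes lie in $P\cH_n$}.

\subsection{Characters and $\Sigma$-Invariants}

A \textbf{character} of a group $G$ is a homomorphism $\chi\colon G\to\R$. When $\chi\neq0$, its class up to positive scaling is written $[\chi]$. A family of spaces $(U_t)_{t\in\R}$ which grows as $t$ decreases is \textbf{essentially $(k-1)$-connected} if for each $t$ there is an $s\leq t$ such that every map $S^d\to U_t$ with $d\leq k-1$ extends to a map $D^{d+1}\to U_s$. We use the same description of the $\Sigma$-invariants as \cite[Section 2.3]{TW}.

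\begin{definition}\label{sigma}
Let $G$ act cocompactly on a $(k-1)$-connected CW complex $Y$, with cell stabilizers that are of type $F_\infty$ and are killed by all characters. Given a character $\chi\neq 0$, take a continuous $h_\chi\colon Y\to\R$ with $h_\chi(gy)=\chi(g)+h_\chi(y)$, and let $Y^{t\leq\chi}$ be the largest subcomplex on which $h_\chi\geq t$. Then $[\chi]\in\Sigma^k(G)$ if and only if $(Y^{t\leq\chi})_{t\in\R}$ is essentially $(k-1)$-connected.
\end{definition}

Since $h_\chi$ varies by a bounded amount on cells, the sets $h_\chi^{-1}[t,\infty)$ would give the same notion.

Suppose that $\varphi\in P\cH_n$ is rigid away from $Z(z)$. It preserves each end and the order of the pieces along it, so there is a vector $\vchi(\varphi)=(\chi_1(\varphi),\dots,\chi_n(\varphi))\in\Z^n$ with
\begin{equation}\label{shift}
\varphi(Z(z))=Z(z+\vchi(\varphi)),\qquad \varphi(\beta_i^j)=\beta_i^{\,j+\chi_i(\varphi)}\quad\text{for all } j>z_i.
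\end{equation}
The second formula shows that each $\chi_i$ is a well-defined character. Comparing genera in the first gives $\chi_1+\dots+\chi_n=0$. By \cite[Section 6]{ABKL}, $\vchi$ identifies the abelianization of $P\cH_n$ with the group of all integer vectors of sum zero. Every character is therefore of the form $\sum a_i\chi_i$, uniquely so if we require $\max a_i=0$. For $\chi\neq0$, the number $m(\chi)$ of negative coefficients satisfies $1\leq m(\chi)\leq n-1$.

\section{The Stein--Farley complex is a union of orthants}

By \eqref{shift}, the formula
\[
h([z,\varphi])=z+\vchi(\varphi)
\]
is well defined on vertices. Extend it affinely over cubes to a map $h=(h_1,\dots,h_n)\colon X\to\R^n$. Then $h(gx)=\vchi(g)+h(x)$ for $g\in P\cH_n$, and $f=h_1+\dots+h_n$ on vertices.

The cubes that can be written with a given $\varphi$ form a subcomplex, the \textbf{orthant} of $\varphi$. The orthants cover $X$, and $h$ maps the orthant of $\varphi$ isomorphically onto $\vchi(\varphi)+[0,\infty)^n$ with its usual cubes. For any real vector $z\in[0,\infty)^n$, we may thus write $[z,\varphi]$ for the point of this orthant at which $h=z+\vchi(\varphi)$. The smallest cube containing this point has bottom $[\lfloor z\rfloor,\varphi]$ and top $[\lceil z\rceil,\varphi]$.

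\begin{lemma}\label{glue}
Two points $[z,\varphi]$ and $[w,\psi]$ are equal if and only if $z+\vchi(\varphi)=w+\vchi(\psi)$ and $\psi^{-1}\varphi$ is rigid away from $Z(\lfloor z\rfloor)$.
\end{lemma}

\begin{proof}
For vertices, this is the definition together with \eqref{shift}. Equal points have the same value of $h$, and their smallest cubes have the same bottom, which gives the two conditions. Conversely, the conditions imply that $[\lfloor z\rfloor+e_K,\varphi]=[\lfloor w\rfloor+e_K,\psi]$ for all $K\subseteq[n]$. The two points then lie in one cube, and $h$ is injective on that cube.
\end{proof}

\begin{cor}\label{slide}
\textbf{(Sliding)} The formula $[z,\varphi]+u=[z+u,\varphi]$ defines a continuous map $X\times[0,\infty)^n\to X$, and $h(x+u)=h(x)+u$.
\end{cor}

\begin{proof}
Both conditions of Lemma \ref{glue} persist when $u$ is added to $z$ and $w$. Continuity can be checked on each orthant, where the map is vector addition.
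\end{proof}

Every cube is now $v+[0,1]^J$ for a unique vertex $v$ and a unique set $J\subseteq[n]$ of \textbf{directions}. For non-empty $I\subseteq[n]$, an \textbf{$I$-cube} is a cube all of whose directions lie in $I$. Let $\lk_I^\downarrow(v)$ be the subcomplex of $\lk^\downarrow(v)$ given by the $I$-cubes with top $v$.

\begin{lemma}\label{links}
If $f(v)\geq q$, then $\lk^\downarrow_I(v)$ is $(|I|-2)$-connected.
\end{lemma}

\begin{proof}
For $I=[n]$ this is part of Theorem \ref{input}(c). Otherwise let $K=[n]\setminus I$. The cube $v+[0,1]^K$ gives a simplex of $\lk^\downarrow(v+e_K)$ with $|K|$ vertices. The cubes which contain this cube and share its top are the $w+[0,1]^{J\cup K}$ with $J\subseteq I$ and $w+e_J=v$. The link of the simplex is therefore isomorphic to $\lk_I^\downarrow(v)$. By Theorem \ref{input}(c) it is $(n-2-|K|)$-connected, and $n-|K|=|I|$.
\end{proof}

Call a subcomplex \textbf{$I$-closed} if it consists of $I$-cubes, and contains every $I$-cube whose top it contains. The next statement is the Morse lemma of Bestvina and Brady \cite{BB} in the form we need.

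\begin{prop}\label{morse}
Let $A\subseteq W$ be $I$-closed subcomplexes of $X$. If $f(v)\geq q$ for every vertex $v$ of $W$ outside $A$, then the pair $(W,A)$ is $(|I|-1)$-connected.
\end{prop}

\begin{proof}
Filter $W$ by the subcomplexes $W_p=A\cup(W\cap X^{f\leq p})$, beginning with $W_{-1}=A$. A cube of $W$ lies in $A$ exactly when its top does. So $W_p$ is obtained from $W_{p-1}$ by adding, for each vertex $v$ of $W$ outside $A$ with $f(v)=p$, all the $I$-cubes with top $v$. Their union is a cone with apex $v$. It is attached along its base, which consists of the faces missing $v$ and is homeomorphic to $\lk_I^\downarrow(v)$. By Lemma \ref{links} the bases are $(|I|-2)$-connected. Hence each pair $(W_p,W_{p-1})$ is $(|I|-1)$-connected, and so is $(W,A)$.
\end{proof}

\section{$\Sigma$-invariants of $P\cH_n$}

\begin{theorem}[Torgerson--West]\label{main}
For every $n\geq 2$ and every non-zero character $\chi$ of $P\cH_n$, the class $[\chi]$ lies in $\Sigma^{m(\chi)-1}(P\cH_n)$ and not in $\Sigma^{m(\chi)}(P\cH_n)$.
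\end{theorem}

Fix $\chi$ and let $m=m(\chi)$, so that $1\leq m<n$. After renumbering the ends and scaling by a positive number, we have
\[
\chi=-(c_1\chi_1+\dots+c_m\chi_m),\qquad c_1\geq\dots\geq c_m=1,
\]
with real coefficients $c_i$. Put $c=c_1+\dots+c_m$. The function $h_\chi=-(c_1h_1+\dots+c_mh_m)$ satisfies $h_\chi(gx)=\chi(g)+h_\chi(x)$. Let $X^{t\leq\chi}$ be the largest subcomplex of $X$ on which $h_\chi\geq t$. On any cube, $h_\chi$ attains its minimum at the top, so
\begin{equation}\label{member}
x\in X^{t\leq\chi}\quad\Longleftrightarrow\quad -\sum_{i\leq m}c_i\lceil h_i(x)\rceil\geq t.
\end{equation}
Although the action on $X$ is not cocompact, these subcomplexes compute the invariants.

\begin{lemma}\label{truncate}
For $0\leq k\leq n-1$, we have $[\chi]\in\Sigma^k(P\cH_n)$ if and only if $(X^{t\leq\chi})_{t\in\R}$ is essentially $(k-1)$-connected.
\end{lemma}

\begin{proof}
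Let $Y=X^{f\leq q}$. The top of a cube maximizes $f$ and minimizes $h_\chi$, so $X$, $Y$, $X^{t\leq\chi}$ and $Y^{t\leq\chi}$ are all $[n]$-closed. By Proposition \ref{morse}, the pairs $(X,Y)$ and $(X^{t\leq\chi},Y^{t\leq\chi})$ are $(n-1)$-connected. In particular $Y$ is $(n-2)$-connected, since $X$ is contractible. An element stabilizing a cube fixes its top, so it is killed by $\vchi$ and hence by all characters. Together with Theorem \ref{input}(b), this allows us to use $Y$ in Definition \ref{sigma}. Finally, the inclusions $Y^{t\leq\chi}\to X^{t\leq\chi}$ induce bijections on $\pi_d$ for all $d\leq n-2$, so one family is essentially $(k-1)$-connected exactly when the other is.
\end{proof}

Taking $k=m-1$ and $k=m$ in this lemma reduces Theorem \ref{main} to Theorems \ref{inclusion} and \ref{exclusion} below.

\subsection{Inclusion}

Sliding in the directions $j>m$ raises $f$ and leaves $h_\chi$ alone. This lets us move any disk to a place where Proposition \ref{morse} applies.

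\begin{theorem}\label{inclusion}
For every $t\in\R$, the complex $X^{t\leq\chi}$ is $(m-2)$-connected.
\end{theorem}

\begin{proof}
It is non-empty because $\chi\neq0$. Consider a map $S^d\to X^{t\leq\chi}$ with $0\leq d\leq m-2$. As $X$ is contractible, it extends to a map $\alpha\colon D^{d+1}\to X$. Choose an integer $b$ bounding all of $h_1,\dots,h_n$ from above on the image of $\alpha$. Since $m<n$, we can then choose an integer $\ell\geq b$ with
\[
(n-m)\ell+mb-(bc+t)\geq q.
\]
By Corollary \ref{slide}, there is a homotopy
\[
\alpha_s(p)=\alpha(p)+s\sum_{j>m}\bigl(\ell-h_j(\alpha(p))\bigr)e_j,\qquad 0\leq s\leq1.
\]
It does not change $h_1,\dots,h_m$, so by \eqref{member} the boundary sphere stays in $X^{t\leq\chi}$ throughout. The map $\alpha_1$ takes values in the slice
\[
W=\{x\in X: h_i(x)\leq b\text{ for } i\leq m,\ \ h_j(x)=\ell\text{ for }j>m\}.
\]
Both $W$ and $A=W\cap X^{t\leq\chi}$ are $[m]$-closed subcomplexes. If $v$ is a vertex of $W$ outside $A$, then
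\[
\sum_{i\leq m}(b-h_i(v))\leq\sum_{i\leq m}c_i(b-h_i(v))=bc+h_\chi(v)<bc+t,
\]
and so $f(v)>(n-m)\ell+mb-(bc+t)\geq q$. By Proposition \ref{morse}, the pair $(W,A)$ is $(m-1)$-connected. As $d+1\leq m-1$, we can homotope $\alpha_1$ into $A$ relative to its boundary. Thus $\alpha_1|_{S^d}$, and with it the original sphere, is null-homotopic in $X^{t\leq\chi}$.
\end{proof}

\subsection{Exclusion}

It remains to find spheres in $X^{0\leq\chi}$ that survive arbitrarily far along the filtration.

\begin{theorem}\label{exclusion}
For every integer $r\geq1$, there is a map $S^{m-1}\to X^{0\leq\chi}$ that is not null-homotopic in $X^{1-r\leq\chi}$.
\end{theorem}

\begin{proof}
For $i\leq m$, let $\tau_i$ be the Dehn twist about a curve in the interior of $B_i^r$ that crosses $\beta_i^r$ exactly once. These twists commute, and we put $\tau_J=\prod_{i\in J}\tau_i$ for $J\subseteq[m]$. Then $\vchi(\tau_J)=0$, and
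\begin{equation}\label{twist}
\tau_J(\beta_i^r)=\beta_i^r\quad\Longleftrightarrow\quad i\notin J.
\end{equation}

\emph{The box.} Let $Q=[-r,r]^m$. For $J\subseteq[m]$, let $Q_J$ be the part of $Q$ where $y_i\leq0$ for $i\in J$ and $y_i\geq0$ for $i\notin J$. Define $\gamma\colon Q\to X$ by
\[
\gamma(y)=[z(y),\tau_J]\quad\text{for }y\in Q_J,\qquad\text{where } z(y)=(r-|y_1|,\dots,r-|y_m|,0,\dots,0);
\]
see Figure \ref{box}. If $y\in Q_J\cap Q_K$, then $z(y)_i=r$ for every $i$ lying in exactly one of $J$ and $K$. So $\tau_K^{-1}\tau_J$ is supported in $Z(\lfloor z(y)\rfloor)$, and the two formulas for $\gamma(y)$ agree by Lemma \ref{glue}. Thus $\gamma$ is well defined and continuous.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.4]
\draw[very thick] (-1,-1) rectangle (1,1);
\draw[dashed] (-1,0)--(1,0);
\draw[dashed] (0,-1)--(0,1);
\fill (0,0) circle (1.4pt);
\node at (.5,.5) {$\id$};
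\node at (-.5,.5) {$\tau_1$};
\node at (.5,-.5) {$\tau_2$};
\node at (-.5,-.5) {$\tau_1\tau_2$};
\node[right] at (1,0) {$h_1=0$};
\node[left] at (-1,0) {$h_1=0$};
\node[above] at (0,1) {$h_2=0$};
\node[below] at (0,-1) {$h_2=0$};
\end{tikzpicture}
\caption{The box for $m=2$. Each quarter lies in the orthant of the element shown. At the center, $h_1=h_2=r$.}
\label{box}
\end{figure}

\emph{The left inverse.} Let $i\leq m$, and let $x=[z,\varphi]$ be a point with $h_i(x)<r$. Then $r-\chi_i(\varphi)>z_i$, and we associate to $x$ the isotopy class of curves
\[
\kappa_i(x)=\varphi\bigl(\beta_i^{\,r-\chi_i(\varphi)}\bigr).
\]
This does not depend on the representative. Indeed, if also $x=[w,\psi]$, then $\psi^{-1}\varphi$ is rigid away from $Z(\lfloor z\rfloor)$ by Lemma \ref{glue}, so by \eqref{shift} it takes $\beta_i^{\,r-\chi_i(\varphi)}$ to $\beta_i^{\,r-\chi_i(\psi)}$. Define $F=(F_1,\dots,F_m)\colon X\to\R^m$ by
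\[
F_i(x)=\begin{cases}
0&\text{if }h_i(x)\geq r,\\
r-h_i(x)&\text{if }h_i(x)<r\text{ and }\kappa_i(x)=\beta_i^r,\\
h_i(x)-r&\text{if }h_i(x)<r\text{ and }\kappa_i(x)\neq\beta_i^r.
\end{cases}
\]
On any one orthant, $\kappa_i$ is constant where it is defined, so there $F_i=\pm\max\{0,r-h_i\}$ with a constant sign. Hence $F$ is continuous. For $y\in Q_J$ we have $h_i(\gamma(y))=r-|y_i|$, and $\kappa_i(\gamma(y))=\tau_J(\beta_i^r)$ whenever $y_i\neq0$. By \eqref{twist}, it follows that $F(\gamma(y))=y$ for all $y\in Q$.

\emph{Heights.} At a point of $\gamma(\partial Q)$, the coordinates $h_1,\dots,h_m$ are at most $r$ and one of them is $0$. Since every $c_i\geq1$, \eqref{member} gives $\gamma(\partial Q)\subseteq X^{r-rc\leq\chi}$. On the other hand, if $F(x)=0$ then $h_i(x)\geq r$ for all $i\leq m$, so $h_\chi(x)\leq-rc$. We therefore have maps
\[
\partial Q\xrightarrow{\ \gamma\ }X^{r-rc\leq\chi}\subseteq X^{1-rc\leq\chi}\xrightarrow{\ F\ }\R^m\setminus\{0\}.
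\]
Their composition is the inclusion of $\partial Q$, which is not null-homotopic. So $\gamma|_{\partial Q}$ is not null-homotopic in $X^{1-rc\leq\chi}$.

Finally, as $m<n$, there is a $g\in P\cH_n$ with $\chi_i(g)=-r$ for $i<m$ and $\chi_m(g)=0$. It has $\chi(g)=rc-r$, so it carries $X^{r-rc\leq\chi}$ onto $X^{0\leq\chi}$ and $X^{1-rc\leq\chi}$ onto $X^{1-r\leq\chi}$. The sphere $g\circ\gamma|_{\partial Q}$ is as required.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The ordinary Houghton groups}

We close by recording the changes that turn the above into a proof of Zaremsky's theorem \cite{Zar17,Zar20}, which is Theorem \ref{main} with $H_n$ in place of $P\cH_n$. Discard $\cO$, and replace both $B_i^j$ and $\beta_i^j$ by the point $(i,j)$. The kernel of $\vchi$ is then locally finite, so the $\chi_i$ again span the characters. The vertex $[z,\varphi]$ becomes the injection $(i,j)\mapsto\varphi(i,j+z_i)$, and $X$ becomes the cube complex of \cite{Brown,Lee}. It is contractible, with finite stabilizers and cocompact sublevel sets for $f$.

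The link $\lk_I^\downarrow(v)$ is now the $|I|\times f(v)$ chessboard complex, which is $(|I|-2)$-connected once $f(v)\geq2|I|-1$ \cite{BLVZ}. So Lemma \ref{links} holds with $q=2n-1$. In Theorem \ref{exclusion}, take $r\geq2$ and let $\tau_i$ be the transposition of $(i,r-1)$ and $(i,r)$. The rest of Sections 3 and 4 is unchanged.

\end{document}
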